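# A maximum-principle proof of the deviation bounds for slow mixing, long memory Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Paravi Torghabeh and Santhanam bounded the errors of empirical stationary and transition probabilities for a Markov source of unknown order that need not have mixed. We give short proofs of both main results, with better bounds. For stationary probabilities, their coupling and coalescence analysis are replaced by one inequality for the solution of a Poisson equation. This also removes an aperiodicity hypothesis and a factor that can grow polynomially in the sample size. For transition probabilities, a count of types replaces universal compression. We also settle how the stationary bound must be read when the set of contexts depends on the data.

## 1. Setting and known results

Let $A$ be a finite alphabet with $|A|\ge2$, and let $\log$ be the logarithm to base 2. As in [1], the source $(Y_i)$ is a stationary Markov process on $A$ with positive transition probabilities. Its order is finite but arbitrary. Write $\pi(u)$ for the stationary probability of a word $u$, and put $p(a|u)=\pi(ua)/\pi(u)$.

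Assume that for all nonempty words $u$ and all letters $a,b,b'$,
$$
\left|\frac{p(a|bu)}{p(a|b'u)}-1\right|\le d(|u|), \tag{1}
$$
where $d\ge0$ is summable. Put
$$
\delta_j=\sum_{i\ge j}d(i),\qquad \Delta_j=\sum_{i\ge j}\delta_i .
$$

Fix any past $Y_{-\infty}^0$ and let $\mathbb P$ be the law of the future. Fix any $k\ge1$ (in [1], $k=O(\log n)$). For $w\in A^k$, let $N_w=N_w(n)$ count the times $0\le i<n$ with $Y_{i-k+1}^i=w$. Let $\hat p(\cdot|w)$ be the empirical law of $Y_{i+1}$ over these times.

For $G\subseteq A^k$, put $N_G=\sum_{w\in G}N_w$ and $\pi(G)=\sum_{w\in G}\pi(w)$. Let $G_u$ be the set of letters $a$ such that $ua$ ends in a word of $G$, and define
$$
\eta_G=\min_{u,v\in G}\ \sum_{a\in G_u\cap G_v}\min\{p(a|u),p(a|v)\}.
$$

### The two main results of [1]

**Transition probabilities (Main Result 1).** With probability at least $1-n^{-|A|^{k+1}}$, every $w$ with $N_w>0$ satisfies
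$$
N_w\,D\big(\hat p(\cdot|w)\,\|\,p(\cdot|w)\big)\le 2\big(|A|^{k+1}\log n+n\delta_k\big). \tag{T}
$$
Here $D$ is relative entropy in bits. The $\ell_1$ forms in [1] follow by Pinsker's inequality. The proof uses the redundancy bound for context tree weighting.

**Stationary probabilities (Main Result 2).** Assume $\delta_i\le1/i$ for all $i$, and $\Delta_k<1$. Let $\ell_n$ be the least $\ell$ with $\Delta_\ell\le1/n$. When $\eta_G>0$, put
$$
B_G=1+\frac{4\max\{\ell_n,k\}}{\eta_G^k(1-\Delta_k)}.
$$
Let $\tilde G$ be the set of words $w$ with
$$
N_w\ge\max\{n\delta_k\log(1/\delta_k),\ |A|^{k+1}\log^2n\},
$$
and let $\tilde n=N_{\tilde G}$. If the chain watched only on $\tilde G$ is aperiodic, the assertion is that for $w\in\tilde G$ and $t>0$,
$$
\mathbb P\left(\Big|N_w-\tilde n\frac{\pi(w)}{\pi(\tilde G)}\Big|\ge t\right)\le2\exp\left(-\frac{(t-B_{\tilde G})^2}{2\tilde nB_{\tilde G}^2}\right). \tag{S}
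$$

This is the harder result. Its proof [1, §§XI–XII] couples two copies of the watched chain, with separate rules for their excursions outside $\tilde G$. It then defines approximate coalescence, estimates the coalescence time by blocks, and bounds the chance of later separation. This controls the increments of a Doob martingale. A second use of the coupling locates the mean.

**The meaning of (S).** As printed, the right side of (S) is random. The proof in [1] treats $\tilde G$ and $\tilde n$ as constants: it uses visits to $\tilde G$ as stopping times and applies Azuma's inequality over $\tilde n$ steps. Accordingly, we prove (S) for every prescribed value $(G,m)$ of $(\tilde G,\tilde n)$. Section 5 shows that (S) is false if one instead substitutes the observed values or conditions on them. It also gives a valid bound for that use.

### Related work

I know of no other proof of (S). There are short proofs of Hoeffding inequalities for Markov chains in terms of a Doeblin constant (Glynn and Ormoneit [2]), a maximal hitting time (Moulos [3]), or a spectral gap (Kachaiev [4]). To derive (S) from one of these, one would first have to bound its parameter for the watched chain in terms of $\eta_G$ and $d$, uniformly in the order of the source. Obtaining such uniform control is the main difficulty.

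For unbounded memory, Chazottes, Gallo and Takahashi [5] and Alquier and Doukhan [6] prove concentration by coupling. Their constants measure mixing from all pasts, whereas (S) assumes overlap only within $G$. For exact contexts, Garivier and Leonardi [7] prove relative entropy bounds related to (T) without mixing assumptions.

## 2. Results

Fix $G\subseteq A^k$ with $\eta_G>0$, and fix $w\in G$. Put
$$
\theta=\frac{\pi(w)}{\pi(G)},\qquad \rho=e^{-\delta_k}\eta_G,\qquad H=H_G=e^{\Delta_k}\sum_{j=1}^k\rho^{-j}.
$$
Let $E(m,t)$ be the event that for some $n$,
$$
N_G(n)\le m\quad\text{and}\quad |N_w(n)-\theta N_G(n)|\ge t .
$$

**Theorem 1.** *If $\Delta_k<\infty$, then for every past, every integer $m\ge1$ and every $t>H$,*
$$
\mathbb P\big(E(m,t)\big)\le2\exp\left(-\frac{2(t-H)^2}{mH^2}\right).
$$

**Corollary 2 (the bound (S)).** *If $\delta_k\le1/k$ and $\Delta_k<1$, then for every $m\ge1$ and $t>0$,*
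$$
\mathbb P\big(E(m,t)\big)\le2\exp\left(-\frac{(t-B_G)^2}{2mB_G^2}\right).
$$
*In particular, this bounds the probability of each of the following subevents of $E(m,t)$:*

- *the number of occurrences of $w$ among the first $m$ visits to $G$ differs from $m\theta$ by at least $t$;*
- *in a sample of length $n$, we have $\tilde G=G$, $\tilde n=m$ and $|N_w-\tilde n\,\pi(w)/\pi(\tilde G)|\ge t$.*

Theorem 1 needs neither aperiodicity nor the smallness conditions on $\delta_k$ and $\Delta_k$. Its constant does not involve $\ell_n$. For example, if $d(i)=ci^{-r}$ with $2<r<4$, then $\ell_n\asymp n^{1/(r-2)}\gg\sqrt n$ and (S) is vacuous for large $n$. In the same case $H=O(k\eta_G^{-k})$.

**Theorem 3.** *Let $0<\varepsilon<1$ and $C=|A|^k\binom{n+|A|}{|A|}$. With probability at least $1-\varepsilon$, every $w\in A^k$ with $N_w>0$ satisfies*
$$
N_w\,D\big(\hat p(\cdot|w)\,\|\,p(\cdot|w)\big)\le N_w\delta_k\log e+\log(C/\varepsilon).
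$$
*This implies (T).*

**What is new and what is borrowed.** The new step is the recursion in Step 2 below. It bounds the Poisson solution directly, with a maximum principle supplying the initial condition. No joint process is constructed, and no mixing or coalescence time is estimated.

The passage from a Poisson equation to a Hoeffding bound follows [2]. Inequality (5) adapts the overlap estimate behind Dobrushin's coefficient [8]. Sorting pairs of pasts by their common suffix is standard [9] and is also done in [1]. Theorem 3 is an application of the method of types [10].

### Two preliminaries

By stationarity, $p(a|u)$ is an average of the numbers $p(a|bu)$, $b\in A$. By (1), any two of these are within a factor $e^{d(|u|)}$, so each is within that factor of $p(a|u)$. Extending $u$ to the left one letter at a time gives
$$
e^{-\delta_{|u|}}p(a|u)\le p(a|x)\le e^{\delta_{|u|}}p(a|u)\qquad\text{whenever $x$ ends in $u$.} \tag{2}
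$$

We also use the Azuma–Hoeffding inequality [11, 12] in its maximal form. Let $(M_r)$ be a martingale with $M_0=0$. Suppose each increment lies in an interval of length at most $H$ that is determined by the past. Then for $s>0$,
$$
\mathbb P\Big(\max_{r\le m}|M_r|\ge s\Big)\le2e^{-2s^2/(mH^2)}. \tag{3}
$$
(Hoeffding's lemma gives $\mathbb Ee^{\lambda M_m}\le e^{\lambda^2mH^2/8}$. Apply Doob's inequality with $\lambda=\pm4s/(mH^2)$.)

## 3. Proof of Theorem 1

Choose $K\ge k$ at least as large as the order of the source. Then $X_i=Y_{i-K+1}^i$ is an irreducible Markov chain on $A^K$. Write $xa$ for the state reached from $x$ on emitting $a$, and let $Ph(x)=\sum_ap(a|x)h(xa)$.

Call a state *good* if it ends in a word of $G$. Let $T_0<T_1<\cdots$ be the times $i\ge0$ at which $X_i$ is good. They are almost surely finite. Put $Z_r=X_{T_r}$.

**Step 1: the Poisson equation and the maximum principle.** Let
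$$
f(x)=\mathbf 1\{x\text{ ends in }w\}-\theta\,\mathbf 1\{x\text{ is good}\}.
$$
This function has $\pi$-mean zero. By irreducibility, the kernel of $I-P$ consists of the constants. Counting dimensions, its range is therefore the whole space of mean-zero functions. So there is a function $h$ with
$$
h=f+Ph .
$$
Since $f$ vanishes off the good states, $h(X_{i\wedge T_0})$ is a bounded martingale. Thus, from any starting state $x$,
$$
h(x)=\mathbb E_x\,h(Z_0). \tag{4}
$$
In particular, $h$ attains both its maximum and its minimum at good states.

**Step 2: the oscillation $\omega=\max h-\min h$ is at most $H$.** Define
$$
g(x,y)=\big(\max h-h(x)\big)+\big(h(y)-\min h\big)\ \ge0 .
$$
The equation $h=f+Ph$ gives
$$
\begin{aligned}
\max h-h(x)+f(x)&=\sum_ap(a|x)\big(\max h-h(xa)\big),\\
h(y)-\min h-f(y)&=\sum_ap(a|y)\big(h(ya)-\min h\big).
\end{aligned}
$$
Every term on the right is nonnegative. Adding the two lines, we obtain
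$$
g(x,y)+f(x)-f(y)\ \ge\ \sum_a\min\{p(a|x),p(a|y)\}\;g(xa,ya). \tag{5}
$$

Let $\alpha_j$ be the minimum of $g$ over pairs of states that share their last $j$ letters. Let $\beta_j$ be the same minimum over pairs of good states. Then $\alpha_K=\omega$, because $g(x,x)=\omega$. Also $\beta_0=0$, by Step 1.

If $x,y$ share their last $j<K$ letters, then $xa,ya$ share their last $j+1$. We apply (5) in two ranges.

- **$k\le j<K$.** Here $f(x)=f(y)$. By (2), applied to the common suffix, the weights in (5) sum to at least $e^{-\delta_j}$. Hence $\alpha_j\ge e^{-\delta_j}\alpha_{j+1}$.

- **$0\le j<k$.** Let $x,y$ be good, ending in $u,v\in G$. Then $f(x)-f(y)\le1$. For $a\in G_u\cap G_v$, both $xa$ and $ya$ are good. By (2), these letters have total weight at least $e^{-\delta_k}\eta_G=\rho$. Hence $\beta_j+1\ge\rho\,\beta_{j+1}$.

Iterating the two recursions gives
$$
e^{-\Delta_k}\omega\ \le\ \alpha_k\ \le\ \beta_k\ \le\ \rho^{-1}+\dots+\rho^{-k}.
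$$
That is, $\omega\le H$.

**Step 3: concentration.** Let $(\mathcal F_i)$ be the filtration of $(X_i)$. The state $Z_{r+1}$ is the first good state at or after time $T_r+1$. So (4) and the strong Markov property give
$$
\mathbb E\big[h(Z_{r+1})\mid\mathcal F_{T_r}\big]=Ph(Z_r)=h(Z_r)-f(Z_r).
$$
Therefore
$$
M_r=\sum_{i<r}f(Z_i)+h(Z_r)-h(Z_0)
$$
is a martingale with $M_0=0$. Its increment $h(Z_{r+1})-Ph(Z_r)$ lies in an interval of length $\omega\le H$ determined by $Z_r$.

For every $n$,
$$
N_w(n)-\theta N_G(n)=\sum_{i<N_G(n)}f(Z_i),
$$
and this differs from $M_{N_G(n)}$ by at most $H$. So $E(m,t)$ implies $\max_{r\le m}|M_r|\ge t-H$. Now apply (3). ∎

**Proof of Corollary 2.** Since $\rho\le1$, $k\delta_k\le1$ and $e^{-\Delta_k}\ge1-\Delta_k$,
$$
H\le\frac{k\,e^{k\delta_k+\Delta_k}}{\eta_G^k}\le\frac{ek}{\eta_G^k(1-\Delta_k)}<B_G .
$$
For $t>B_G$, the claim follows from Theorem 1. For $0<t\le B_G$, the claimed bound is at least $2e^{-1/2}>1$. ∎

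## 4. Proof of Theorem 3

Fix $w$ and nonnegative integers $c=(c_a)_{a\in A}$ with sum $m$, where $1\le m\le n$. Let $F$ be the set of samples in which $w$ is followed by $a$ exactly $c_a$ times, for each $a$.

Let $\mathbb Q$ be the law of a modified source with the same past. It draws the next letter from $c/m$ whenever the last $k$ letters are $w$, and is otherwise unchanged. By (2), each $y\in F$ satisfies
$$
\mathbb P(y)\le\mathbb Q(y)\prod_{a:\,c_a>0}\left(\frac{e^{\delta_k}p(a|w)}{c_a/m}\right)^{c_a}
=\mathbb Q(y)\,e^{m\delta_k}\,2^{-mD(c/m\,\|\,p(\cdot|w))}.
$$
Sum over $y\in F$. If the counts $c$ violate the claimed inequality, we get $\mathbb P(F)\le\varepsilon/C$. There are at most $C$ pairs $(w,c)$, so a union bound proves the inequality.

To deduce (T), we may assume $n\ge2$, since (T) is trivial for $n=1$. Then
$$
\binom{n+|A|}{|A|}=\prod_{i=1}^{|A|}\Big(1+\frac ni\Big)\le n^{|A|+1}
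\qquad\text{and}\qquad |A|^k\le n^{|A|^k-1}.
$$
Hence $C\le n^{|A|^k+|A|}\le n^{|A|^{k+1}}$. Take $\varepsilon=n^{-|A|^{k+1}}$ and use $N_w\log e\le2n$. ∎

This completes the proofs of both main results.

## 5. Sets chosen from the data

Nothing above depends on this section. We first give a bound into which the observed $\tilde G$ and $\tilde n$ may be substituted.

**Corollary 4.** *Suppose $\Delta_k<\infty$, and fix $n$ and $0<\varepsilon<1$. With probability at least $1-\varepsilon$, simultaneously for all $G$ with $\eta_G>0$ and all $w\in G$,*
$$
\Big|N_w-N_G\frac{\pi(w)}{\pi(G)}\Big|\le H_G\left(1+\sqrt{\frac{N_G}2\,\ln\frac{2en|A|^{k|G|}}{\varepsilon}}\right).
$$

*Proof.* The case $N_G=0$ is trivial. Put $L=|A|^k$. Apply Theorem 1 to each triple $(G,w,m)$ with $1\le m\le n$, at failure probability $\varepsilon/(enL^{|G|})$. These probabilities sum to at most $\varepsilon$, because $\sum_G|G|L^{-|G|}=(1+1/L)^{L-1}\le e$. ∎

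Some price for choosing $G$ from the data is unavoidable. Words near the threshold enter $\tilde G$ only when their counts happen to be high, and this biases $\tilde n$ upward.

**Proposition 5.** *Let the source be i.i.d. on $\{0,1,\dots,128\}$, with $p(0)=1/2$ and $p(a)=1/256$ for $a\ne0$. Take $d\equiv0$, with $0\log(1/0)=0$. There are pasts and sample sizes $n=n_k$, with $k=\Theta(\log n)$, for which the following hold with probability tending to one as $k\to\infty$. Here $w=0^k$ and $t=3^k\sqrt n$.*

1. *We have $w\in\tilde G$ and $\eta_{\tilde G}\ge1/2$, and the chain watched on $\tilde G$ is aperiodic.*
2. *We have $|N_w-\tilde n\,\pi(w)/\pi(\tilde G)|\ge t$.*

On the first event, $B_{\tilde G}\le1+4k2^k$ and $\tilde n\le n$, so the right side of (S) tends to zero uniformly. The left side tends to one. Thus (S) fails with the observed values substituted. By averaging over those values, it also fails as a bound conditional on $(\tilde G,\tilde n)$.

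*Proof.* We work with a stationary past. Averaging then supplies a fixed past.

Let $\mu$ be the least positive integer with $\mu\ge129^{k+1}\log^2(256^k\mu)$, and put $n=256^k\mu$. For large $k$ we have $\mu\le130^k$, so $\log n=\Theta(k)$. By minimality, $\mu=\lceil129^{k+1}\log^2n\rceil$. Hence $\tilde G=\{u:N_u\ge\mu\}$.

Let $U$ be the set of words in $A^k$ containing a $0$, and let $V$ be the set of the other $128^k$ words. Words in $V$ have mean count $\mu$, and words in $U$ have mean count at least $128\mu$. Disjoint windows are independent, so
$$
\operatorname{Var}N_S\le2kn\pi(S)\qquad\text{for every }S\subseteq A^k. \tag{6}
$$
By Chebyshev's inequality,
$$
\mathbb P(U\not\subseteq\tilde G)\le129^kk/\mu\le k/\log^2n\to0.
$$
When $U\subseteq\tilde G$, appending $0$ always leads into $\tilde G$, and the all-zero state has a loop. This proves the first assertion.

Put $R=\sum_{v\in V}(N_v-\mu)^+$ and $\tilde\theta=\pi(w)/\pi(\tilde G)$. When $U\subseteq\tilde G$, we have $2^{-k}\le\tilde\theta\le1$ and
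$$
\tilde\theta\tilde n-N_w=\tilde\theta R+\tilde\theta\big(N_U-n\pi(U)\big)-\big(N_w-n\pi(w)\big). \tag{7}
$$

To bound $\mathbb ER$ from below, fix $v\in V$ and put $W=N_v-\mu$. The indicators of $v$ in two overlapping windows have covariance at least $-256^{-2k}$. Hence
$$
\mathbb EW^2\ge\mu\big(1-2k\,256^{-k}\big)\ge\mu/2 .
$$
Splitting the times by residue modulo $k$ writes $W$ as a sum of $k$ centred binomial variables. Each has fourth moment at most $3\mu^2+\mu\le4\mu^2$, so $\mathbb EW^4\le4k^4\mu^2$ by Minkowski's inequality. Hölder's inequality now gives
$$
\mathbb EW^+=\tfrac12\mathbb E|W|\ge\frac{(\mathbb EW^2)^{3/2}}{2(\mathbb EW^4)^{1/2}}\ge\frac{\sqrt\mu}{12k^2}.
$$
Summing over $V$ yields $\mathbb ER\ge8^k\sqrt n/(12k^2)$.

Finally, $R$ depends on at most $2n$ independent letters, and changing one letter changes $R$ by at most $k$. The Efron–Stein inequality gives $\operatorname{Var}R\le k^2n$. By this bound, (6) and Chebyshev's inequality, each of $R$, $N_U$ and $N_w$ is within $k^2\sqrt n$ of its mean with probability tending to one. Then (7) is at least
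$$
\Big(\frac{4^k}{12k^2}-3k^2\Big)\sqrt n,
$$
which exceeds $3^k\sqrt n$ for large $k$. ∎

## References

1. M. Asadi, R. Paravi Torghabeh and N. P. Santhanam, *Stationary and transition probabilities in slow mixing, long memory Markov processes*, IEEE Trans. Inform. Theory 60 (2014). arXiv:1301.6798.
2. P. W. Glynn and D. Ormoneit, *Hoeffding's inequality for uniformly ergodic Markov chains*, Statist. Probab. Lett. 56 (2002), 143–146.
3. V. Moulos, *A Hoeffding inequality for finite state Markov chains and its applications to Markovian bandits*, arXiv:2001.01199 (2020).
4. O. Kachaiev, *A short operator proof of Hoeffding inequalities for Markov chains*, arXiv:2609.23098 (2026).
5. J.-R. Chazottes, S. Gallo and D. Y. Takahashi, *Gaussian concentration bounds for stochastic chains of unbounded memory*, Ann. Appl. Probab. 33 (2023). arXiv:2001.06633.
6. P. Alquier and P. Doukhan, *Empirical concentration for chains with infinite memory*, arXiv:2610.32265 (2026).
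7. A. Garivier and F. Leonardi, *Context tree selection: a unifying view*, Stochastic Process. Appl. 121 (2011). arXiv:1011.2424.
8. R. L. Dobrushin, *Central limit theorem for nonstationary Markov chains I*, Theory Probab. Appl. 1 (1956), 65–80.
9. X. Bressaud, R. Fernández and A. Galves, *Decay of correlations for non-Hölderian dynamics. A coupling approach*, Electron. J. Probab. 4 (1999).
10. I. Csiszár, *The method of types*, IEEE Trans. Inform. Theory 44 (1998), 2505–2523.
11. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
12. K. Azuma, *Weighted sums of certain dependent random variables*, Tôhoku Math. J. 19 (1967), 357–367.
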